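\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{D}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\supp}{supp}

\title{An Obata theorem for Yamabe metrics and singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a Yamabe metric of scalar curvature $n(n-1)$ on a closed $n$-manifold, or more generally a possibly singular space which satisfies the sharp Sobolev inequality of $\s^n$. Its first non-zero eigenvalue is at least $n$. With no assumption on the Ricci curvature, we prove that $\lambda_{n+1}=n$ only for the round sphere, that $\lambda_{n+2}$ stays at a definite distance from $n$, and that the whole spectrum is close to that of the sphere when $\lambda_{n+1}$ is close to $n$. This gives a sharp bound on the degeneracy of Yamabe minimizers and of nonlinear ground states. We also show that the spectrum of every admissible stratified space is a limit of spectra of smooth Yamabe metrics whose volumes tend to zero. In particular, the pinching of $\lambda_{n+1}$ does not control the volume.
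\end{abstract}

\maketitle

\section*{Introduction}

On a closed manifold with $Ric\geq n-1$, the first non-zero eigenvalue of the Laplacian satisfies $\lambda_1\geq n$, and M.~Obata \cite{Obata} proved that equality characterizes the round sphere. I.~Mondello \cite{M18} extended this to \emph{admissible} stratified spaces, which have $Ric\geq n-1$ on the regular set and no cone angle above $2\pi$. In that class, $\lambda_1=n$ holds exactly for spherical suspensions. C.~Ketterer \cite{Ketterer} obtained the same conclusion for $RCD$ spaces. Among singular spaces, then, the sphere is singled out by having $n+1$ eigenvalues equal to $n$. The corresponding pinching theorem is due to P.~Petersen \cite{Petersen}; see also E.~Aubry \cite{Aubry}, and \cite{HM} for singular spaces. All of these results rest on the Bochner inequality.

A link between \cite{M18} and the Yamabe problem is the Sobolev inequality
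\begin{equation}\tag{$S_n$}\label{Sob}
\norm{u}_{\frac{2n}{n-2}}^2\leq\norm{u}_2^2+\frac{4}{n(n-2)}\norm{du}_2^2 ,
\end{equation}
where the measure has total mass one. It holds on admissible spaces. For a metric of scalar curvature $n(n-1)$, it says precisely that the metric is a \emph{Yamabe metric}, that is, a minimizer of the normalized total scalar curvature in its conformal class. Every positive conformal class on a closed manifold contains such a metric, and there is no uniform lower bound on the Ricci curvature of these metrics.

It is natural to ask how much comparison geometry survives for them. The Lichnerowicz bound follows by linearizing \eqref{Sob}, and Aubin's inequality plays the role of Bishop's. D.~Bakry and M.~Ledoux \cite{BL} deduced the Myers bound from \eqref{Sob}. Recently K.~Akutagawa, M.~Lai, C.~Li, H.~Seshadri and Z.~Wang \cite{ALLSW} proved Cheng's maximal diameter theorem for Yamabe metrics. Obata's theorem fails in its usual form: a suitable product $\s^1\times\s^{n-1}$ is a Yamabe metric with $\lambda_1=\lambda_2=n$, see \cite{Schoen,Frank}. Our main result is that the version with $n+1$ eigenvalues is true, and stable. Eigenvalues $0=\lambda_0\leq\lambda_1\leq\dots$ are always repeated according to multiplicity.

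\begin{theorem*}[Obata for Yamabe metrics]
Let $g$ be a Yamabe metric of scalar curvature $n(n-1)$ on a closed connected manifold $M^n$, $n\geq3$.
\begin{itemize}
\item[(i)] $\lambda_{n+1}=n$ if and only if $(M,g)$ is the unit sphere.
\item[(ii)] $\lambda_{n+2}\geq n+\delta_0$, where $\delta_0>0$ depends only on $n$.
\item[(iii)] For each $k$, if $\lambda_{n+1}-n$ is small in terms of $n$ and $k$, then
\[
|\lambda_k-\lambda_k(\s^n)|\leq C(n,k)(\lambda_{n+1}-n)^{1/4}.
\]
\item[(iv)] If $\Delta_gf=nf$, then $\norm f_\infty^2\leq(n+1)\norm f_2^2$. Equality holds for some $f\neq0$ if and only if $(M,g)$ is the unit sphere.
\end{itemize}
\end{theorem*}

Apart from the last sentence, which uses \cite{ALLSW}, the proof needs only \eqref{Sob} and the chain rule. It therefore applies to any stratified space satisfying \eqref{Sob}, whatever its curvature and cone angles. It also applies to ground states of $\Delta u+Vu=Wu^{p-1}$. We find that the kernel of the linearized equation has dimension at most $(3p-2)/(p-2)$, for every domain, dimension and potential.

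Under a Ricci lower bound, the pinching in (iii) also forces the volume to be almost maximal \cite{Petersen}. For Yamabe metrics this is false, as the case $X=\s^n$ of our second result shows.

\begin{theorem*}[Yamabe approximation]
Let $X^n$, $n\geq3$, be a compact stratified space satisfying \eqref{Sob}, for instance an admissible one. There are closed connected $n$-manifolds with smooth Yamabe metrics $g_j$ of scalar curvature $n(n-1)$ such that $\lambda_k(g_j)\to\lambda_k(X)$ for every $k$, and $\vol(g_j)\to0$.
\end{theorem*}

Let us say where the ideas come from. A Sobolev inequality has long been known to bound eigenfunctions and multiplicities with non-sharp constants (P.~Li \cite{Li}), and to give spectral precompactness (A.~Kasue and H.~Kumura \cite{KK}). The test functions $(1+tf)^{-(n-2)/2}$, and the use of a differential inequality in $t$, are taken from \cite{BL}. There $f$ satisfies $|df|^2\leq1-f^2$. We have no gradient bound, and use the eigenvalue equation instead. Fourth order expansions of the Sobolev deficit appear in \cite{Frank}, and quartic integrals of eigenfunctions are exploited in \cite{BoHi}. Here an average of the fourth order term over the eigenspace replaces the Bochner formula. The second theorem combines lamination \cite{Allaire}, Y.~Colin de Verdi\`ere's use of graphs \cite{CdV}, and conformal connected sums as in \cite{Kobayashi}. We do not claim that $\delta_0$ or the exponent $1/4$ is optimal.

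\section{Preliminaries}

Fix a real number $n>2$, and put
\[
p=\frac{2n}{n-2},\qquad A=\frac4{n(n-2)}=\frac{p-2}{n}.
\]
Let $(X,\mu)$ be a probability space with a local Dirichlet form $\E(u,v)=\int\Gamma(u,v)\,d\mu$, in the sense of \cite[Chapter I]{BH}. We assume that its domain $H$ contains the constants. The carr\'e du champ $\Gamma$ obeys the chain rule, and bounded functions form a dense subalgebra of $H$. On a manifold or a stratified space, $\mu$ is the normalized volume, $H=W^{1,2}(X)$ and $\Gamma(u,v)=(du,dv)_g$. We write $\Gamma(u)=\Gamma(u,u)$, $\E(u)=\E(u,u)$ and
\[
\norm u_H^2=\norm u_2^2+A\,\E(u).
\]
The Laplacian $\Delta$ is the non-negative generator of $\E$.

\begin{D}
We call $X$ an \emph{$S_n$-space} if $\norm u_p\leq\norm u_H$ for all $u\in H$. We call it \emph{metric} if, in addition, $X$ is a compact metric space, $\mu$ is a Borel measure of full support, and the $1$-Lipschitz functions represent exactly the $u\in H$ with $\Gamma(u)\leq1$.
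\end{D}

Yamabe metrics of scalar curvature $n(n-1)$, admissible stratified spaces \cite{M17} and $RCD(n-1,n)$ spaces \cite{Profeta} are metric $S_n$-spaces. A stratified space satisfying \eqref{Sob} is metric, because curves can be pushed into the regular set with an arbitrarily small increase of length \cite[Section 2]{M18}. We refer to \cite{ACM,M18} for stratified spaces. The only other property we need is that the singular set has zero capacity.

On an $S_n$-space, $e^{-\Delta}$ maps $L^2$ to $L^\infty$ with norm at most $C(n)$, see \cite[Section 6.3]{BGL}. Hence the spectrum is discrete. We fix orthonormal eigenfunctions $\varphi_0=1,\varphi_1,\dots$, and we have
\begin{equation}\label{ultra}
\norm f_\infty\leq C(n,\Lambda)\norm f_2\qquad\text{for }f\in\operatorname{span}\{\varphi_i:\lambda_i\leq\Lambda\}.
\end{equation}
Expanding \eqref{Sob} at $1+t\varphi_1$ gives $\lambda_1\geq n$.

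\begin{lemma}\label{mult}
If $f$ and $\Delta f$ are bounded, then $\int v^2\Gamma(f)\leq C\norm v_H^2$ for all bounded $v\in H$, with $C$ depending only on $n$, $\norm f_\infty$ and $\norm{\Delta f}_\infty$.
\end{lemma}

\begin{proof}
By the chain rule,
\[
\int v^2\Gamma(f)=\int fv^2\Delta f-2\int fv\,\Gamma(f,v)
\leq\int fv^2\Delta f+\frac12\int v^2\Gamma(f)+2\norm f_\infty^2\E(v).\qedhere
\]
\end{proof}

We denote the deficit in the Sobolev inequality by $\mathcal D(u)=\norm u_H^2-\norm u_p^2\geq0$.

\begin{lemma}\label{deficit}
For $u,v\in H$ with $u>0$,
\[
\Big|\langle u,v\rangle_H-\norm u_p^{2-p}\int u^{p-1}v\Big|\leq\mathcal D(u)^{1/2}\norm v_H .
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the quantity inside the absolute value. Since $\norm\cdot_p^2$ is convex,
$0\leq\mathcal D(u+sv)\leq\mathcal D(u)+2s\ell+s^2\norm v_H^2$ for all $s\in\R$.
\end{proof}

\section{A sharp bound for eigenfunctions}

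In this section $X$ is an $S_n$-space and $0\leq\delta\leq1$. The constants $C$, and those in the symbols $O(\cdot)$, depend only on $n$. We read $\delta\log(2/\delta)$ as $0$ when $\delta=0$.

\begin{theorem}\label{sup}
Let $f$ be a linear combination of eigenfunctions with eigenvalues in $[n,n+\delta]$, and let $\norm f_2=1$. Then
\[
\norm f_\infty^2\leq n+1+C\delta\log(2/\delta).
\]
If $\delta=0$ and $\norm f_\infty^2=n+1$, then $\Gamma(f)=n+1-f^2$. If moreover $X$ is metric, its diameter is at least $\pi$.
\end{theorem}

We begin with some computations which will also be used in the next section. Set $h=\Delta f-nf$. Then $\int f=\int h=0$, and \eqref{ultra} gives $\norm f_\infty\leq C$ and $\norm h_\infty\leq C\delta$. Fix $t_1=t_1(n)>0$ with $t_1\norm f_\infty\leq1/2$. For $|t|<1/\norm f_\infty\leq 1$ define
\[
w=1+tf,\qquad u_t=w^{-\frac{n-2}2},\qquad I_k=\int w^{-k},\qquad K=\frac{I_{n-2}+(n-2)I_{n-1}}{n-1}.
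\]
Jensen's inequality gives $K\geq1$. We have
\[
\int w^{1-n}\Delta f=-(n-1)t\int w^{-n}\Gamma(f),\qquad -t\int fw^{1-n}=I_{n-1}-I_{n-2}.
\]
Since $A\,\E(u_t)=\frac{n-2}{n}t^2\int w^{-n}\Gamma(f)$, it follows that
\begin{equation}\label{Dut}
\mathcal D(u_t)=K+r-I_n^{\frac{n-2}n},\qquad r=-\frac{n-2}{n(n-1)}\,t\int hw^{1-n}.
\end{equation}
The error term satisfies
\begin{equation}\label{error}
|r|\leq C\delta t^2K .
\end{equation}
For $|t|\leq t_1$ this holds because $\int hw^{1-n}=\int h(w^{1-n}-1)$. For $|t|\geq t_1$ it holds because $I_{n-1}\leq CK$.

\begin{lemma}\label{second}
For $0<t\leq t_1$ and bounded $v\in H$,
\[
\Big|\int\big(\Gamma(f)+f^2-(n+1)\big)v\Big|\leq C\Big(\frac{\mathcal D(u_t)^{1/2}}{t^2}+\frac\delta t+t\Big)\norm v_H .
\]
\end{lemma}

\begin{proof}
We have the following expansions, the first in $H$ and the second in $L^\infty$:
\begin{align*}
u_t&=1-\tfrac{n-2}2tf+\tfrac{n(n-2)}8t^2f^2+O(t^3),\\
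\norm{u_t}_p^{2-p}u_t^{p-1}&=1-\tfrac{n+2}2tf+\Big(\tfrac{(n+2)(n+4)}8f^2-(n+1)\Big)t^2+O(t^3).
\end{align*}
For $u=u_t$, the quantity estimated in Lemma \ref{deficit} is thus
\[
-\frac{2t}n\int hv+t^2\Big(\frac12\E(f^2,v)-(n+1)\int(f^2-1)v\Big)+O(t^3)\norm v_H .
\]
Substitute $\frac12\E(f^2,v)=\int(nf^2+fh-\Gamma(f))v$ and divide by $t^2$.
\end{proof}

\begin{lemma}\label{blow}
If $q$ and $\Delta q$ are bounded and $\operatorname{ess\,inf}q=0$, then $\int q^{1-n}=\infty$.
\end{lemma}

\begin{proof}
This is De Giorgi's iteration, with constants depending on $q$. For $0<a<b\leq1$, the function $v=(b-q)_+$ satisfies $\E(v)=-\int v\Delta q\leq Cb\,\mu(q<b)$. By \eqref{Sob},
\[
(b-a)^2\mu(q<a)^{2/p}\leq Cb\,\mu(q<b).
\]
Given $0<s\leq1$, put $y_j=s^{-n/2}\mu\big(q<\frac s2(1+2^{-j})\big)$. Then $y_{j+1}\leq(C4^jy_j)^{p/2}$. If $y_0$ were below a constant $c>0$ independent of $s$, this would force $y_j\to0$, and so $q\geq s/2$ almost everywhere. Therefore $\mu(q<s)\geq cs^{n/2}$, and $\int q^{1-n}\geq cs^{1-n/2}$. Now let $s\to0$.
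\end{proof}

\begin{proof}[Proof of Theorem \ref{sup}]
Changing the sign of $f$ if necessary, assume that $m:=\norm f_\infty=-\operatorname{ess\,inf}f$. From $tI_k'=k(I_{k+1}-I_k)$ we obtain $tK'=(n-2)(I_n-K)$. For $0<t<1/m$ define
\[
\Theta(t)=\frac{1-K^{-\frac2{n-2}}}{t^2}.
\]
A direct differentiation, followed by \eqref{Dut} and \eqref{error}, gives the monotonicity formula
\begin{equation}\label{mono}
\Theta'(t)=\frac2{t^3}\Big(I_nK^{-\frac n{n-2}}-1\Big)\leq\frac{C\delta}t .
\end{equation}
For $t\leq t_1$ we have $K=1+\frac12(n-2)(n+1)t^2+O(t^3)$, so that $\Theta(t)=n+1+O(t)$. As $t\to1/m$, Fatou's lemma and Lemma \ref{blow} for $q=m+f$ give $K\to\infty$, so that $\Theta(t)\to m^2$. Integrating \eqref{mono} between $\delta t_1$ and $1/m$ proves the inequality.

Suppose that $\delta=0$ and $m^2=n+1$. Then $\Theta$ is constant, so $\mathcal D(u_t)=0$ for $0<t<1/m$. Letting $t\to0$ in Lemma \ref{second} gives $\Gamma(f)=n+1-f^2$. For $F=f/m$, the identity $\E(F,F^{k-1})=n\int F^k$ now reads
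\[
(n+k-1)\int F^k=(k-1)\int F^{k-2},\qquad k\geq2 .
\]
The odd moments of $F$ therefore vanish and its law is symmetric. Thus its essential infimum and supremum are $-1$ and $1$. For $0<s<1$ we have $\Gamma(\arcsin(sF))\leq1$. In the metric case this bounds the diameter from below by $2\arcsin s$, and we let $s\to1$.
\end{proof}

\begin{cor}[Spectral gap]\label{gap}
There is $\delta_0(n)>0$ such that an $S_n$-space has at most $\lfloor n\rfloor+1$ eigenvalues in $(0,n+\delta_0]$.
\end{cor}

\begin{proof}
Suppose that $\lambda_N\leq n+\delta$. Apply Theorem \ref{sup} to $\sum_{i=1}^Na_i\varphi_i$, with $a$ in a countable dense subset of $\s^{N-1}$. This gives $\sum_{i=1}^N\varphi_i^2\leq n+1+C\delta\log(2/\delta)$ almost everywhere. The left-hand side has integral $N$.
\end{proof}

The bound is attained for every real $n>2$. Indeed, the sphere of dimension $d=\lfloor n\rfloor$ and radius $\sqrt{d/n}$ is an $S_n$-space, by the subcritical Sobolev inequalities on spheres \cite{Beckner}.

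\section{Obata theorem without curvature}

From now on $n\geq3$ is an integer, unless otherwise stated.

\begin{theorem}\label{obata}
For every $k$ there are $\delta_k,C_k>0$, depending only on $n$ and $k$, such that any $S_n$-space with $\lambda_{n+1}\leq n+\delta$ and $0\leq\delta\leq\delta_k$ satisfies
\[
|\lambda_k-\lambda_k(\s^n)|\leq C_k\delta^{1/4}.
\]
If $\lambda_{n+1}=n$, then the map
\[
\Phi=\frac{1}{\sqrt{n+1}}(\varphi_1,\dots,\varphi_{n+1})
\]
takes values in $\s^n$, and $F\mapsto F\circ\Phi$ is a unitary map from $L^2(\s^n)$ onto $L^2(X)$ which intertwines the Laplacians. If moreover $X$ is metric, $\Phi$ is an isometry onto $\s^n$.
\end{theorem}

We first show that $\Phi$ behaves weakly like a Riemannian submersion, so that spherical harmonics lift to approximate eigenfunctions. We then use concentrating test functions to exclude any other eigenfunction.

In the next two lemmas, $\lambda_{n+1}\leq n+\delta$ with $0<\delta\leq1$, and $\eps=\delta^{1/4}$. By \eqref{ultra}, the values of $\Phi$ lie in a closed ball $B\subset\R^{n+1}$ depending only on $n$. We denote by $\sigma$ the normalized volume of $\s^n$.

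\begin{lemma}\label{submersion}
We have $\norm{|\Phi|^2-1}_2\leq C\eps$, and for all bounded $v\in H$,
\[
\Big|\int\big(\Gamma(\Phi_i,\Phi_j)-\delta_{ij}+\Phi_i\Phi_j\big)v\Big|\leq C\eps\norm v_H .
\]
\end{lemma}

\begin{proof}
For $a\in\s^n$, take $f=\sqrt{n+1}\,\langle a,\Phi\rangle$ in the previous section, and set $\kappa(a)=\int f^4$. The terms of order $t^2$ in $K$ and in $I_n^{(n-2)/n}$ agree. Their coefficients of $t^4$ are respectively
\[
\frac{(n-2)n(n+1)(n+3)}{24}\kappa,\qquad
\frac{(n-2)(n+1)(n+2)(n+3)}{24}\kappa-\frac{(n-2)(n+1)^2}4 .
\]
Put $\kappa_0=3(n+1)/(n+3)$. By \eqref{Dut} and \eqref{error}, for $|t|\leq t_1$,
\begin{equation}\label{quartic}
\mathcal D(u_t)+\mathcal D(u_{-t})=\frac{(n-2)(n+1)(n+3)}6\big(\kappa_0-\kappa(a)\big)t^4+O(\delta t^2+t^6).
\end{equation}
Choose $t=t_1\eps$. The left-hand side is non-negative, so $\kappa(a)\leq\kappa_0+C\eps^2$ for all $a$.

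On the other hand, the mean of $\langle a,x\rangle^4$ over $a\in\s^n$ is $3|x|^4/((n+1)(n+3))$. Since $\int|\Phi|^2=1$, we get
\[
\int_{\s^n}\kappa\,d\sigma=\kappa_0\int|\Phi|^4=\kappa_0+\kappa_0\int\big(|\Phi|^2-1\big)^2 .
\]
This proves the first assertion. It also shows that the non-negative function $\kappa_0+C\eps^2-\kappa$ has mean at most $C\eps^2$ on $\s^n$. This function is a polynomial of degree at most four, and all norms on such polynomials are equivalent. Hence $|\kappa-\kappa_0|\leq C\eps^2$ everywhere.

Now \eqref{quartic} gives $\mathcal D(u_t)\leq C\eps^6$, and the right-hand side in Lemma \ref{second} is at most $C\eps\norm v_H$. The second assertion follows by polarization in $a$.
\end{proof}

For a smooth function $F$ on $\R^{n+1}$, set
\[
LF=n\sum_i x_i\partial_iF-\sum_{i,j}(\delta_{ij}-x_ix_j)\partial_{ij}F .
\]
On $\s^n$ this is the Laplacian of the restriction of $F$. If $F$ is a homogeneous harmonic polynomial of degree $l$, then $LF=l(l+n-1)F$ on all of $\R^{n+1}$.

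\begin{lemma}\label{lift}
For every smooth $F$ and every $v\in H$,
\begin{equation}\label{quasi}
\Big|\E(F(\Phi),v)-\int(LF)(\Phi)\,v\Big|\leq C\eps\norm F_{C^3(B)}\norm v_H .
\end{equation}
For every polynomial $P$, we have $\big|\int P(\Phi)\,d\mu-\int P\,d\sigma\big|\leq C_P\,\eps$.
\end{lemma}

\begin{proof}
By density we can take $v$ bounded. The chain rule gives
\[
\E(F(\Phi),v)=\sum_i\lambda_i\int\Phi_i\,\partial_iF(\Phi)\,v-\sum_{i,j}\int v\,\partial_{ij}F(\Phi)\,\Gamma(\Phi_i,\Phi_j).
\]
By Lemma \ref{mult}, $\norm{v\,\partial_{ij}F(\Phi)}_H\leq C\norm F_{C^3(B)}\norm v_H$. So \eqref{quasi} follows from Lemma \ref{submersion}.

A polynomial is a sum of homogeneous harmonic polynomials and a multiple of $|x|^2-1$. For the harmonic terms of positive degree, use \eqref{quasi} with $v=1$. For the last term, use the first assertion of Lemma \ref{submersion}.
\end{proof}

\begin{lemma}\label{complete}
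Let $X_j$ be $S_n$-spaces with $\lambda_{n+1}(X_j)\to n$, and let $\Phi^j$ be the corresponding maps. Fix $\Lambda$. Let $\psi_j$ be a combination of eigenfunctions of $X_j$ with eigenvalues at most $\Lambda$, and let $\norm{\psi_j}_2=1$. Then there is a polynomial $P$ for which $\int\psi_jP(\Phi^j)$ does not tend to zero.
\end{lemma}

\begin{proof}
Suppose that there is no such polynomial. By Lemma \ref{lift} and the Weierstrass theorem,
\begin{equation}\label{weak}
\int F(\Phi^j)\to\int F\,d\sigma,\qquad\int\psi_jF(\Phi^j)\to0,
\end{equation}
uniformly for $F$ in compact subsets of $C(B)$.

Fix $0<\tau<1$. For $a\in\s^n$ consider the standard extremal function on the sphere,
\[
U_a(x)=\Big(\frac{\sqrt{1-\tau^2}}{1+\tau\langle a,x\rangle}\Big)^{\frac{n-2}2}.
\]
It satisfies $A\Delta U_a+U_a=U_a^{p-1}$ and $\int U_a^p\,d\sigma=1$. The number $b(\tau)=\int U_a^2\,d\sigma$ tends to zero as $\tau\to1$. Extend $U_a$ to $\R^{n+1}$ as $\chi(|x|)U_a(x/|x|)$, where $\chi$ is smooth, $0\leq\chi\leq1$, $\chi(1)=1$, and $\chi=0$ near $0$.

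Write $U=U_a(\Phi^j)$ and $w=1+s\psi_j$, with $s$ small. The $\psi_j$ are uniformly bounded by \eqref{ultra}. We have $\Gamma(Uw)=\Gamma(U,Uw^2)+U^2\Gamma(w)$. Using \eqref{quasi} and \eqref{weak}, we obtain as $j\to\infty$, uniformly in $a$,
\begin{align*}
\norm{Uw}_H^2&=\int U^pw^2+As^2\int U^2\Gamma(\psi_j)+o(1)\\
&=1+s^2\int U^p\psi_j^2+As^2\int U^2\Gamma(\psi_j)+o(1),\\
\norm{Uw}_p^2&=1+(p-1)s^2\int U^p\psi_j^2+O(s^3)+o(1).
\end{align*}
Apply \eqref{Sob}, and let first $j\to\infty$ and then $s\to0$. Since $p-2=nA$, we find
\[
n\int U_a(\Phi^j)^p\,\psi_j^2\leq\int U_a(\Phi^j)^2\,\Gamma(\psi_j)+o(1),
\]
uniformly in $a$.

Now average over $a$. The mean of $U_a(x)^2$ is at most $b(\tau)$. The mean of $U_a(x)^p$ is $\chi(|x|)^p$, and $\chi(|\Phi^j|)\to1$ in measure. In the limit we get $n\leq b(\tau)\Lambda$, which is false for $\tau$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obata}]
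Let $Y_0,Y_1,\dots$ be homogeneous harmonic polynomials forming an orthonormal basis of $L^2(\sigma)$, with eigenvalues $\nu_k=\lambda_k(\s^n)$.

\emph{Step 1: the estimate.} It suffices to treat $\delta>0$. By Lemma \ref{lift}, the functions $Y_0(\Phi),\dots,Y_k(\Phi)$ have the same scalar products and mutual energies as on the sphere, up to errors $C_k\eps$. The min-max principle gives $\lambda_k\leq\nu_k+C_k\eps$ for small $\delta$.

If the lower bound were false, there would be spaces $X_j$ and positive numbers $\eps_j\to0$ with
\[
\lambda_{n+1}(X_j)\leq n+\eps_j^4,\qquad\lambda_k(X_j)<\nu_k-j\eps_j .
\]
Choose a unit vector $\psi_j$ in the span of $\varphi_0,\dots,\varphi_k$ which is orthogonal to the $k$ functions $Y_0(\Phi^j),\dots,Y_{k-1}(\Phi^j)$. For $i\leq k\leq l$, inequality \eqref{quasi} gives
\[
(\nu_l-\lambda_i)\Big|\int\varphi_iY_l(\Phi^j)\Big|\leq C_l\,\eps_j,
\]
while $\nu_l-\lambda_i\geq j\eps_j$. Thus $\int\psi_jY_l(\Phi^j)\to0$ for every $l$. Since $|\Phi^j|^2\to1$ in $L^2$, the same holds with any polynomial in place of $Y_l$. This contradicts Lemma \ref{complete}.

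\emph{Step 2: equality.} If $\lambda_{n+1}=n$, all the previous estimates hold for arbitrarily small $\eps$. Hence $|\Phi|=1$, $\Phi_*\mu=\sigma$ and $\Gamma(\Phi_i,\Phi_j)=\delta_{ij}-\Phi_i\Phi_j$. The $Y_k(\Phi)$ are orthonormal eigenfunctions with eigenvalues $\nu_k=\lambda_k$, so they form a basis. Composition with $\Phi$ is therefore unitary, intertwines the Laplacians, and maps $W^{1,2}(\s^n)$ onto $H$. The identity $\Gamma(F\circ\Phi)=|dF|^2\circ\Phi$ holds for polynomials, and then for all $F\in W^{1,2}(\s^n)$ by density.

Suppose that $X$ is metric. Then $\Phi$ has a Lipschitz representative, and the $1$-Lipschitz functions on $X$ are exactly the $F\circ\Phi$ with $F$ $1$-Lipschitz on $\s^n$. So $\Phi$ preserves distances. Its image is compact and has full measure, hence it is all of $\s^n$.
\end{proof}

\section{Consequences for the Yamabe problem}

Statements (i), (ii) and (iii) of the first theorem in the introduction are contained in Theorem \ref{obata} and Corollary \ref{gap}. The inequality in (iv) is Theorem \ref{sup}, and linear functions on the sphere attain it. Conversely, equality implies that the diameter is at least $\pi$. By \cite[Theorem 1.3]{ALLSW}, a Yamabe metric of scalar curvature $n(n-1)$ has diameter at most $\pi$, with equality only for the unit sphere. This proves (iv).

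Let $g$ be such a Yamabe metric. The conformal metrics $u^{4/(n-2)}g$ with the same scalar curvature correspond to the positive solutions of
\begin{equation}\label{yamabe}
A\Delta u+u=u^{p-1}.
\end{equation}
The linearization at $u=1$ is $A(\Delta-n)$. Its kernel has dimension at most $n$, unless $(M,g)$ is the sphere. The gap yields a reduction to $n+1$ parameters which is uniform over all manifolds and conformal classes.

\begin{cor}
There are $\eta,C>0$, depending only on $n$, such that any positive solutions $u,v$ of \eqref{yamabe} with $\norm{u-1}_p,\norm{v-1}_p\leq\eta$ satisfy
\[
\norm{u-v}_H\leq C\sum_{i=1}^{n+1}\Big|\int(u-v)\varphi_i\Big|.
\]
\end{cor}

\begin{proof}
The difference $w=u-v$ solves $A(\Delta-n)w=bw$, where
\[
b=(p-1)\int_0^1\big((su+(1-s)v)^{p-2}-1\big)\,ds .
\]
The norm $\norm b_{n/2}$ tends to zero with $\eta$, at a rate depending only on $n$. For $z\in H$, H\"older's inequality and \eqref{Sob} give $|\int bwz|\leq\norm b_{n/2}\norm w_H\norm z_H$. By Corollary \ref{gap}, $|\lambda_i-n|\geq c(n)(1+A\lambda_i)$ for $i=0$ and for $i\geq n+2$. So the component of $w$ orthogonal to $\varphi_1,\dots,\varphi_{n+1}$ has $H$-norm at most $C\norm b_{n/2}\norm w_H$. For $1\leq i\leq n+1$ the equation gives
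\[
(1+A\lambda_i)^{1/2}\Big|\int w\varphi_i\Big|\leq(p-1)\Big|\int w\varphi_i\Big|+\norm b_{n/2}\norm w_H .
\]
Add these bounds, and absorb the terms containing $b$ by taking $\eta$ small.
\end{proof}

The degeneracy bound extends to general ground states. Let $\Omega$ be a connected Riemannian manifold of any dimension, not necessarily complete. Let $V$ and $W>0$ be continuous, and let $p>2$ be arbitrary. Suppose that
\[
q(v):=\int_\Omega\big(|dv|^2+Vv^2\big)\geq\Big(\int_\Omega W|v|^p\Big)^{2/p}\qquad\text{for }v\in C_c^1(\Omega),
\]
and let $H_q$ be the completion of $C_c^1(\Omega)$ for $q$. A \emph{ground state} is a positive $C^1$ function $u\in H_q$ with $q(u)=\int Wu^p=1$. It solves $\Delta u+Vu=Wu^{p-1}$.

\begin{cor}
Let $u$ be a ground state. The solutions $v\in H_q$ of $\Delta v+Vv=(p-1)Wu^{p-2}v$ form a space of dimension at most $\frac{3p-2}{p-2}$. Each of them satisfies
\[
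v^2\leq\frac{3p-2}{p-2}\,u^2\int_\Omega Wu^{p-2}v^2 .
\]
\end{cor}

\begin{proof}
Take the real number $n=2p/(p-2)$, the measure $\mu=Wu^p\,dv_g$, and the closure $\E$ of the form $A^{-1}\int u^2|df|^2$ on $C_c^1(\Omega)$. The equation for $u$ gives $q(uf)=\norm f_H^2$. So multiplication by $u$ is an isometry from $H$ onto $H_q$. In particular $1\in H$, and we have an $S_n$-space. A function $v$ solves the linearized equation exactly when $v/u$ belongs to the eigenspace of the eigenvalue $n$. Apply Theorem \ref{sup} and Corollary \ref{gap}, noting that $n+1=(3p-2)/(p-2)$.
\end{proof}

\section{A Yamabe approximation theorem}

The second theorem of the introduction follows from the next statement by a diagonal argument.

\begin{theorem}
Let $X^n$ be a compact stratified space satisfying \eqref{Sob}. For every $k$ and every $\zeta>0$, there is a closed connected $n$-manifold with a Yamabe metric of scalar curvature $n(n-1)$, whose volume is less than $\zeta$ and whose eigenvalues satisfy $|\lambda_l-\lambda_l(X)|<\zeta$ for $l\leq k$.
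\end{theorem}

The plan is to replace $X$ by a finite graph, and the graph by a connected sum. A direct discretization can violate \eqref{Sob} at the scale of the mesh. We avoid this by first improving the Sobolev constant at small scales.

\begin{proof}
By a \emph{model} we mean a non-negative quadratic form $\E$ on a space of functions, vanishing on the constants, together with a probability measure $\mu$. Its eigenvalues are the min-max values of $\E(u)/\norm u_2^2$. We put
\[
Q(u)=A\,\E(u)+\norm u_2^2,\qquad S=\inf\frac{Q(u)}{\norm u_p^2}\leq1 .
\]
Fix a small $\tau>0$, and then $\eta>0$ much smaller than $\tau$. The first three steps produce a connected finite graph with
\begin{equation}\label{goal}
S\geq1-\eta,\qquad|\lambda_l-\lambda_l(X)|\leq C(X,k)\,\tau\quad\text{for }l\leq k .
\end{equation}

\emph{Step 1: removing the singular set.} Let $\Omega$ be the regular set. Since the singular set has zero capacity, a bounded function of finite energy on $\Omega$ belongs to $H$. In particular $\Omega$ is connected, because $\lambda_1>0$.

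Replace $\mu$ by a normalized multiple of $\chi\mu$, where $\chi\in C_c^\infty(\Omega)$, $0\leq\chi\leq1$, and $\mu(\chi\neq1)$ is small. By H\"older's inequality and \eqref{Sob}, $\norm u_2^2$ changes by an arbitrarily small multiple of $Q(u)$. Also $\norm u_p$ increases by at most a factor close to $1$. So $S$ and the first $k$ eigenvalues change as little as we wish.

Next exhaust $\Omega$ by compact connected smooth domains $D_j$, and let $\E_j$ be the energy on $W^{1,2}(D_j)$. We claim that each $u\in W^{1,2}(D_j)$ agrees on $\supp\chi$ with some $\tilde u\in H$ such that
\[
\E(\tilde u)\leq\E_j(u)+o(1)\,Q_j(u),
\]
where $o(1)$ is independent of $u$. To see this, take any $u_j$ with $Q_j(u_j)=1$. A subsequence converges weakly in $W^{1,2}_{loc}(\Omega)$ to a function $u$ of finite energy, and $u\in H$ by truncation. Take a cut-off function $\xi\in C_c^\infty(\Omega)$ equal to $1$ on $D_l\supset\supp\chi$, and set $\tilde u_j=u+\xi(u_j-u)$. By Rellich's theorem,
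\[
\E(\tilde u_j)^{1/2}\leq\E_j(u_j)^{1/2}+\big(\E(u)-\E_l(u)\big)^{1/2}+o(1).
\]
Since $l$ is arbitrary, the claim follows. The extension of least energy from $\supp\chi$ is linear, and restriction to $D_j$ decreases the energy. Thus $S$ and the eigenvalues converge as $j\to\infty$.

After rescaling the metric, we have a model of the form
\begin{equation}\label{model}
\E(u)=\int_D|du|_g^2\,dv_g,\qquad\mu=\rho\,dv_g .
\end{equation}
Here $D$ is compact and connected, and $\rho\geq0$ is smooth with support in the interior of $D$.

\emph{Step 2: making $\rho$ small.} Let $c_E$ be the best constant in $\norm u_p^2\leq c_E\norm{du}_2^2$ on $\R^n$, and put $\theta=c_E(\max\rho)^{2/p}/A$. Concentrating test functions show that $S\theta\leq1$. Multiply $\E$ by $1+\tau$, rescaling $g$ so as to keep the form \eqref{model}. This does not decrease $S$, and it divides $\theta$ by $1+\tau$. We can thus assume that $\theta<\theta_0$ for a fixed $\theta_0<1$.

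Take an interior chart, and a smooth function $\alpha$ supported in it, with $0\leq\alpha\leq\alpha_0<1$. Set
\[
b=1+\alpha\cos(jx^1),\qquad m=1-\alpha\cos(jx^1),\qquad c=\frac{(b\,m^{n-2})^{\frac1{n-1}}}{\gamma(\alpha)} .
\]
Here $\gamma(\alpha)$ is the mean of the numerator over one period, with $\alpha$ frozen. By H\"older's inequality, $\gamma(\alpha)<1$ for $\alpha>0$. Split $du$ into its components normal and tangent to the level sets of $x^1$, and define
\[
\E_j(u)=\int_D\big(b^{-1}|du^\perp|^2+c\,|du^\top|^2\big)\,dv_g,\qquad\mu_j=m\mu .
\]
The mass of $\mu_j$ tends to $1$, and we omit the normalizing factor from the notation. The form $\E_j$ is the Dirichlet integral of a smooth metric with volume element $(c^{n-1}/b)^{1/(n-2)}dv_g$. So the new model has the form \eqref{model}, with density
\begin{equation}\label{gain}
\rho_j=(1+o(1))\,\gamma(\alpha)^{\frac{n-1}{n-2}}\rho .
\end{equation}

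The homogenization formula for locally periodic laminates \cite[Chapter 1]{Allaire} replaces the normal coefficient by its harmonic mean and the tangential one by its arithmetic mean. Both means equal $1$ here. Precisely, for every $\ell\in W^{1,2}(D)^*$, the solutions of $Q_j(v_j,\cdot)=\ell$ converge weakly to the solution of $Q(v,\cdot)=\ell$. By Rellich's theorem, the eigenvalues converge. Moreover $v_j\to v$ in $L^p(D)$. Indeed, the $v_j$ are uniformly bounded when $\ell$ is a bounded function, and such $\ell$ are dense.

We claim that $\liminf S_j\geq S$, provided that $\alpha_0$ is small in terms of $n$ and $\theta_0$. Let $\norm{u_j}_{L^p(\mu_j)}=1$, with $Q_j(u_j)$ bounded. We can assume that $u_j\to u$ weakly and almost everywhere. Take $v_j$ as above for $\ell=Q(u,\cdot)$. Then $z_j=u_j-v_j$ tends weakly to zero, and
\[
Q_j(u_j)=Q(u)+Q_j(z_j)+o(1),\qquad 1=\norm u_{L^p(\mu)}^p+\norm{z_j}_{L^p(\mu_j)}^p+o(1).
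\]
The second identity is the Brezis--Lieb lemma \cite{BrL}. Aubin's inequality \cite[Chapter 2]{Aubin} says that the Euclidean Sobolev inequality holds on a compact manifold with any constant larger than $c_E$, up to an $L^2$ term. Applied to $z_j$ times an interior cut-off function, it gives
\[
\norm{z_j}_{L^p(\mu)}^2\leq\theta_0A\,\E(z_j)+o(1).
\]
Since $b,c,m=1+O(\alpha_0)$, we get $\norm{z_j}_{L^p(\mu_j)}^2\leq Q_j(z_j)+o(1)$. As $p>2$, it follows that
\[
Q_j(u_j)\geq S\big(\norm u_{L^p(\mu)}^2+\norm{z_j}_{L^p(\mu_j)}^2\big)+o(1)\geq S+o(1).
\]

Perform this operation successively in finitely many charts whose sets $\{\alpha=\alpha_0\}$ cover $\supp\rho$, each time with $j$ very large. By \eqref{gain}, the condition $\theta<\theta_0$ persists, and $\max\rho$ decreases by a fixed factor. Repeating finitely many times, we make $\max\rho$ as small as we like. The total loss in $S$ and the total change in the first $k$ eigenvalues are arbitrarily small.

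\emph{Step 3: passing to a graph.} Fix a small $\beta>0$. For small $r$, take a maximal $r$-separated set $\{x_i\}$ in $\supp\rho$. Partition $\supp\rho$ into Voronoi cells $C_i\subset B(x_i,r)$, and put $m_i=\mu(C_i)>0$.

Given a vector $f=(f_i)$, let $Jf$ be the function of least energy which equals $f_i$ on $B(x_i,\beta r)$ for each $i$. The form $\E_G(f)=\E(Jf)$ vanishes exactly on the constants and satisfies $\E_G(|f|)\leq\E_G(f)$. Hence
\[
\E_G(f)=\sum_{i<j}w_{ij}(f_i-f_j)^2,
\]
where the $w_{ij}\geq0$ are the weights of a connected graph $G$. We give $G$ the measure $(m_i)$.

The Sobolev--Poincar\'e inequality on the balls $B(x_i,r)$, which have bounded overlap, gives
\[
\Big\|Jf-\sum_if_i1_{C_i}\Big\|_{L^p(\mu)}^2\leq C(n,\beta)(\max\rho)^{2/p}\,\E_G(f).
\]
If $\max\rho$ is small, then $S$ and the first $k$ eigenvalues can therefore decrease only slightly when we pass to $G$.

Conversely, a smooth function $u$ can be modified on the balls $B(x_i,2\beta r)$ so as to equal $u(x_i)$ on $B(x_i,\beta r)$. As $r\to0$, this adds at most $C(n)\beta^n\E(u)+o(1)$ to its energy. So the eigenvalues increase by at most a factor $1+C(n)\beta^n+o(1)$. We choose first $\beta$, then $\max\rho$ by Step 2, and finally $r$. This proves \eqref{goal}.

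\emph{Step 4: minimizers on the graph.} Multiply the weights by $1+\tau$, and let $Q$ and $S$ refer to the new graph. Let $f\geq0$ satisfy $\norm f_p=1$ and $Q(f)=S$. By \eqref{goal},
\[
1\geq Q(f)\geq1-\eta+\tau A\,\E_G(f).
\]
The Poincar\'e and Sobolev inequalities contained in \eqref{goal} give $\norm{f-1}_p^2\leq C\eta/\tau$. In particular $\norm{f^{p-2}-1}_{n/2}$ is small. Let $\nu_l(f)$ be the min-max values of $Q(z)/\sum_im_if_i^{p-2}z_i^2$. By H\"older's inequality, if $\tau$ and $\eta/\tau$ are small enough, every such $f$ satisfies
\begin{equation}\label{graph}
\Big|\frac{\nu_l(f)}S-1-A\lambda_l(X)\Big|<\frac{A\zeta}2\qquad\text{for }l\leq k .
\end{equation}
The graph is now fixed. We write
\[
Q(z)=\sum_id_iz_i^2-2\sum_{i<j}e_{ij}z_iz_j,\qquad d_i>0,\quad e_{ij}\geq0 .
\]

\emph{Step 5: the connected sum.} Let $a_n=\frac{n-2}{4(n-1)}$. On $\s^n$, take a metric conformal to the round one and flat on a ball $B$. The first eigenvalue of its conformal Laplacian $\Delta+a_n\Scal$ is positive. A modification outside $B$ makes it negative. For example, insert a long piece of $\R\times T^{n-1}$ with the metric $dt^2+e^{2t}dx^2+e^{-2t}dy^2+|dz|^2$, whose scalar curvature is $-2$. By interpolation we obtain a smooth family $h_s$, $s\geq0$, equal to a fixed flat metric on $B$, whose first conformal eigenvalue $\omega(s)$ vanishes at $s=0$ and is positive for $s>0$.

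Let $\eps\to0$. For each vertex $i$, choose $s_i\to0$ and a positive first eigenfunction $\phi_i$ for $h_{s_i}$ such that
\[
\int\phi_i^p=m_i,\qquad\omega(s_i)\int\phi_i^2=\eps d_i .
\]
In the $i$-th copy of $B$, fix distinct points $x_{ij}$, one for each edge at $i$. Define $r_{ij}=r_{ji}$ by
\[
(n-2)\vol(\s^{n-1})\,r_{ij}^{n-2}\phi_i(x_{ij})\phi_j(x_{ji})=\eps e_{ij}.
\]
Remove the balls $B(x_{ij},r_{ij})$ and call the remaining pieces $N_i$. Identify $x_{ij}+y$ with $x_{ji}+y$ for $|y|=r_{ij}$, and call the resulting sphere $\Sigma_{ij}$. The inversions $y\mapsto r_{ij}^2y/|y|^2$ give conformal charts across these spheres. We obtain a closed connected manifold $M_\eps$ with a smooth conformal class, represented by a Lipschitz metric.

In the chart across $\Sigma_{ij}$, this metric is $W^{4/(n-2)}|dy|^2$, with $W=\max(1,(r_{ij}/|y|)^{n-2})$. Hence its conformal energy is
\[
\mathcal Q(u)=\sum_i\int_{N_i}\big(|du|^2+a_n\Scal u^2\big)-\sum_{\text{edges}}\frac{n-2}{r_{ij}}\int_{\Sigma_{ij}}u^2 .
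\]
On $N_i$ write $u=\phi_iv$, and let $z_i$ be the mean of $v$ for the weight $\phi_i^2$. Put $T(u)=\sum_i\int_{N_i}\phi_i^2|dv|^2$. Integration by parts gives
\begin{equation}\label{energy}
\mathcal Q(u)=T(u)+\sum_i\omega(s_i)\int_{N_i}u^2-\sum_{\text{edges}}\int_{\Sigma_{ij}}\Big(\frac{n-2}{r_{ij}}+O(1)\Big)u^2 .
\end{equation}
Functions extend across the holes with uniformly controlled energy, so the Sobolev--Poincar\'e inequality gives
\begin{equation}\label{SP}
\norm{u-z_i\phi_i}_{L^p(N_i)}^2\leq C\,T(u).
\end{equation}

For compactly supported $w$ on $\R^n$ one has $\frac{n-2}r\int_{|y|=r}w^2\leq\int_{|y|>r}|dw|^2$. Apply this to $w=\xi(v-z_i)$, where $\xi$ is a logarithmic cut-off function equal to $1$ on $\Sigma_{ij}$, with shrinking support and $\norm{d\xi}_n\to0$. By \eqref{SP},
\[
\sum_{\text{edges}}\frac{n-2}{r_{ij}}\int_{\Sigma_{ij}}\big((u-z_i\phi_i)^2+(u-z_j\phi_j)^2\big)\leq(1+o(1))\,T(u).
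\]
For small $\kappa>0$ and real numbers $u,a,b$, minimization in $u$ shows that
\[
(1-2\kappa)\big((u-a)^2+(u-b)^2\big)-(1+\kappa)u^2\geq-2ab-C\kappa(a^2+b^2).
\]
Also $\int_{N_i}u^2\geq z_i^2\int_{N_i}\phi_i^2$. Insert these three inequalities in \eqref{energy}, and recall that $Q$ is positive definite. For each small $\kappa$ and all sufficiently small $\eps$, we obtain
\begin{equation}\label{lower}
\mathcal Q(u)\geq\kappa\,T(u)+(1-C\kappa)\,\eps\,Q(z).
\end{equation}

In the other direction, given $z$, define $u_z$ on $N_i$ by adding to $z_i\phi_i$, near each $x_{ij}$, the term
\[
\xi_0(y)\,z_j\Big(\frac{r_{ij}}{|y|}\Big)^{n-2}\phi_j\Big(x_{ji}+\frac{r_{ij}^2y}{|y|^2}\Big).
\]
Here $\xi_0$ is a fixed cut-off function equal to $1$ near $0$. Both sides give $u_z=z_i\phi_i+z_j\phi_j$ on $\Sigma_{ij}$. Put $a=z_i\phi_i(x_{ij})$ and $b=z_j\phi_j(x_{ji})$. Up to $o(\eps)|z|^2$, this edge contributes
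\[
(n-2)\vol(\s^{n-1})\,r_{ij}^{n-2}\big(a^2+b^2-(a+b)^2\big)=-2\eps e_{ij}z_iz_j
\]
to \eqref{energy}. Therefore
\begin{equation}\label{upper}
\mathcal Q(u_z)=\eps Q(z)+o(\eps)|z|^2,\qquad\norm{u_z-z_i\phi_i}_{L^p(N_i)}=o(1)|z| .
\end{equation}

\emph{Step 6: conclusion.} If $\mathcal Q(u)=O(\eps)$, then \eqref{lower} and \eqref{SP} show that $z$ is bounded and that $u-z_i\phi_i\to0$ in $L^p(N_i)$. Together with \eqref{upper}, this gives
\[
\inf\frac{\mathcal Q(u)}{\norm u_p^2}=\eps\,(S+o(1))>0 .
\]
By the solution of the Yamabe problem \cite{Aubin}, the infimum is attained by some $u_\eps>0$ with $\norm{u_\eps}_p=1$, which defines a smooth Yamabe metric. Along a subsequence, the vector $z$ associated with $u_\eps$ converges to a minimizer $f$ as in Step 4.

For functions with $\mathcal Q(u)=O(\eps)$ we then have
\[
\int u_\eps^{p-2}u^2=\sum_im_if_i^{p-2}z_i^2+o(1).
\]
Use the linear maps $z\mapsto u_z$ and $u\mapsto z$ in the min-max principle. By \eqref{upper} and \eqref{lower}, the min-max values of $\mathcal Q(u)/\int u_\eps^{p-2}u^2$ are $\eps(\nu_l(f)+o(1))$ for $l\leq k$.

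Finally, rescale the Yamabe metric so that its scalar curvature is $n(n-1)$. Then $a_n\Scal=1/A$, and conformal covariance gives
\[
1+A\lambda_l=\frac{\eps(\nu_l(f)+o(1))}{\mathcal Q(u_\eps)}\longrightarrow\frac{\nu_l(f)}S,\qquad\vol(M_\eps)^{2/n}=A\,\mathcal Q(u_\eps)\longrightarrow0 .
\]
The theorem now follows from \eqref{graph}.
\end{proof}

\end{document}
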